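\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\sss}{\mathbb{S}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RS}{\mathcal{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}

\newcounter{Item}[section]
\renewcommand{\theItem}{\thesection.\arabic{Item}}
\newenvironment{Stated}[1]{\refstepcounter{Item}\par\vspace{0.4cm}\noindent
{\bf (\theItem)}\ {\sc #1:}\ \it}{\par\vspace{0.4cm}}
\newenvironment{Thm}{\begin{Stated}{Theorem}}{\end{Stated}}
\newenvironment{Prop}{\begin{Stated}{Proposition}}{\end{Stated}}
\newenvironment{Lem}{\begin{Stated}{Lemma}}{\end{Stated}}
\newenvironment{Cor}{\begin{Stated}{Corollary}}{\end{Stated}}
\newenvironment{Defn}{\begin{Stated}{Definition}}{\end{Stated}}
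\newenvironment{Example}{\begin{Stated}{Example}\rm}{\quad$\square$\end{Stated}}
\newenvironment{Pf}{\par\noindent{\sc Proof:} }{\quad$\blacksquare$\par\vspace{0.4cm}}
\title{Braided multiple fibres and the canonical class\\ for symplectic $4$-manifolds with $b_+=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Taubes showed that the canonical class $K$ of a closed symplectic four-manifold with $b_+>1$ is represented by an embedded symplectic surface. We extend this to minimal manifolds with $b_+=1$, $b_1=0$, $K^2=0$ and $K\cdot\omega>0$, except when the Gromov invariants of the classes proportional to $K$ form the indicator function of a symmetric monoid. We then prove that the exception cannot be removed. There are infinitely many simply connected minimal symplectic four-manifolds with $K\cdot\omega>0$ in which no embedded symplectic surface, connected or not, represents $K$. The obstruction lies in the fundamental group of the complement of three pseudoholomorphic tori, and is invisible to the Gromov invariants.
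\end{abstract}

\section{Introduction}

A basic existence theorem of Taubes \cite{T} says that on a closed symplectic four-manifold $(X,\omega)$ with $b_+>1$, the canonical class $K$ is Poincar\'e dual to an embedded symplectic surface. Donaldson and Smith \cite{DS} gave a proof through Lefschetz pencils, valid when $b_+>1+b_1$ and $[\omega]$ is rational up to scale. Their method was developed by Smith \cite{S1}, and Usher \cite{U} identified their count with that of Taubes. These results leave out the case $b_+=1$, where some restriction is certainly needed: the conclusion fails for $\cc\pp^2$, for ruled surfaces and for the Enriques surface. Setting these aside, the natural statement, with no condition on Betti numbers, is the following.

\begin{quote}
$(*)$\quad \emph{If $(X,\omega)$ is minimal, with $K^2\geq0$ and $K\cdot\omega>0$, then $K$ is represented by an embedded symplectic surface.}
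\end{quote}

We shall prove $(*)$ in a new range, and then show that in general it is false. Throughout, surfaces are closed and embedded but may be disconnected. We identify $H^2$ with $H_2$ and write $\Gr$ for Taubes' Gromov invariant. A class is \emph{represented} if it is the class of a symplectic surface, oriented by $\omega$; the empty surface represents zero.

\begin{Thm}\label{positive}
Let $(X,\omega)$ be a minimal symplectic four-manifold with $b_+=1$, $b_1=0$, $K^2=0$ and $K\cdot\omega>0$. Let $\PP\subset H_2(X;\zz)$ be the group of classes which are rational multiples of $K$ modulo torsion, and let $\RS\subset\PP$ be the set of those which are represented. Then $K$ is represented unless both of the following hold:
\begin{enumerate}
\item $\RS$ is closed under addition, and contains exactly one of $B$ and $K-B$ for every $B\in\PP$;
\item $\Gr(B)=1$ for $B\in\RS$, and $\Gr(B)=0$ for $B\in\PP\setminus\RS$.
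\end{enumerate}
\end{Thm}

Thus a single class in $\PP$ whose invariant is neither $0$ nor $1$ is enough to produce a canonical surface. Our main result is that the exceptional case occurs.

\begin{Thm}\label{main}
Let $m_1,m_2,m_3\geq2$ be pairwise coprime, and put $M=m_1m_2m_3$ and $\kappa=2M-\sum M/m_i$. There is a minimal symplectic four-manifold $(X,\omega)$, homeomorphic to $\cc\pp^2\sharp9\overline{\cc\pp}{}^2$, with $K=\kappa A$ for a primitive class $A$ of positive area, such that
$$nA \text{ is represented}\quad\Longleftrightarrow\quad n=\sum a_i\frac{M}{m_i}\ \text{ for some integers } a_i\geq0.$$
In particular $K$ is not represented. The same holds for every symplectic form deformation equivalent to $\omega$.
\end{Thm}

The smallest example has $K=29A$, and the represented multiples of $A$ form the monoid generated by $6$, $10$ and $15$. Different values of $\kappa$ give different symplectic manifolds, so there are infinitely many. Moreover, no hypothesis on the homeomorphism type and the Gromov (or Seiberg-Witten) invariants can single out the manifolds for which $(*)$ holds:

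\begin{Cor}\label{twins}
For each $X$ in (\ref{main}) there is a symplectic manifold $X'$ whose canonical class is represented, and a homeomorphism $X\to X'$ which preserves the canonical class and, up to sign, all Gromov invariants. In particular $X$ and $X'$ are not deformation equivalent.
\end{Cor}

The closest earlier work is that of Li and Liu \cite{LL}, who study the multiples of $K$ by wall-crossing. Under the hypotheses of $(*)$, $b_+=1$ forces $b_1\in\{0,2\}$. When $b_1=2$ their formulae give $\Gr(K)=\pm1\pm\frac12\langle K\cup a\cup b,[X]\rangle$, for a basis $a,b$ of $H^1(X;\zz)$. This yields $(*)$ at least when the pairing is not $\pm2$, and we add nothing to that case. When $b_1=0$ they show that $2K$ is represented, and (\ref{main}) says that the factor $2$ is necessary.

It is not enough to observe that $\Gr(K)$ may vanish. For instance, it vanishes on the manifold obtained from the rational elliptic surface by knot surgery with the trefoil \cite{FS1}, and there $K$ is the class of a symplectic torus. One has to exclude curves for \emph{all} almost-complex structures. Li's survey \cite{Li} lists obstructions coming from the adjunction formula, from the cup product on $H^1$, and from negative intersections with classes which always contain holomorphic curves; Hamilton \cite{H} gives another. None of those in \cite{Li} applies to our examples, which are simply connected and in which $K$ is a positive rational multiple of the class of a symplectic torus of square zero. Our methods do not decide $(*)$ when $b_+=1$, $b_1=0$ and $K^2>0$.

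The construction is suggested by the complex case. A Dolgachev surface with fibre $F$ and multiple fibres $F_1,F_2,F_3$ has $K=2F-\sum F_i$. This is not a non-negative combination of the $F_i$, which reflects the vanishing of $p_g$. Symplectic tori are more plentiful than complex ones, however. The three multiple fibres can be enclosed together by a three-torus, which contains symplectic tori in further classes. We braid the multiple fibres around one another until, for reasons of fundamental group, no such tori are left in their complement. We then show that the braided fibres persist, in their isotopy class, as the almost-complex structure varies. A symplectic torus proportional to $K$ must avoid them by positivity of intersections, and so falls under the topological obstruction.

Braided symplectic tori were introduced by Fintushel and Stern \cite{FS2}, and have been studied by Smith \cite{S2}, Etg\"u and Park \cite{EP} and Vidussi \cite{V}. The use of fundamental groups of complements to detect their knotting comes from this literature. Following a curve along a path of almost-complex structures is the usual approach to the symplectic isotopy problem \cite{G1,ST}. The new point here is that the knotting of the curves itself prevents them from degenerating.

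\textbf{Outline of the paper:}
\begin{enumerate}
\item A displacement lemma for tori of square zero, together with wall-crossing, gives (\ref{positive}) (section 2).
\item We find three disjoint tori in the rational elliptic surface such that a torus of square zero in their complement involves the essential rim torus of at most one of them (section 3). The group theory is deferred to the Appendix.
\item Logarithmic transforms on these tori give $X$. For an explicit almost-complex structure, each multiple fibre is the only holomorphic curve in its class (section 4).
\item The link of multiple fibres survives deformation of the almost-complex structure, and (\ref{main}) and (\ref{twins}) follow (section 5). The proof of (\ref{main}) uses no gauge theory.
\end{enumerate}

\section{Tori of square zero and wall-crossing}

We often use the \emph{light cone lemma}: if $b_+=1$, the class $B$ is not torsion and $B^2=0$, then any class $C$ with $C\cdot B=0$ and $C^2\geq0$ is a rational multiple of $B$ modulo torsion. A symplectic torus of square zero has trivial normal bundle, so it has disjoint symplectic parallel copies arbitrarily close to it.

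\begin{Lem}\label{displace}
Let $J_n\to J$ be a smoothly convergent sequence of almost-complex structures on a closed four-manifold, with $J$ tamed by a symplectic form. Let $\Sigma$ be a disjoint union of embedded $J$-holomorphic tori $\Sigma_j$ of square zero. Let $C_n$ be unions of embedded $J_n$-holomorphic tori, with positive multiplicities, in a fixed class $B$ with $B\cdot\Sigma_j=0$ for all $j$. Then there is a symplectic parallel copy of $\Sigma$ which is disjoint from $C_n$ for infinitely many $n$.
\end{Lem}

\begin{Pf}
The areas of the $C_n$, and hence their numbers of components, are bounded. By Gromov compactness a subsequence converges, in particular in the Hausdorff sense, to a $J$-holomorphic cycle $\sum k_aD_a$ in the class $B$, with $k_a>0$. Each $D_a\cdot\Sigma_j$ is non-negative, by positivity of intersections and because $\Sigma_j^2=0$. So all these numbers vanish, and each $D_a$ either is a component of $\Sigma$ or is disjoint from $\Sigma$. The limit therefore misses $U\setminus\Sigma$ for some tubular neighbourhood $U$ of $\Sigma$. Take the parallel copy in $U\setminus\Sigma$.
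\end{Pf}

For the rest of the section $X$ is as in (\ref{positive}).

\begin{Lem}\label{components}
Every component of a symplectic surface $\Sigma$ with $[\Sigma]\in\PP$ is a torus of square zero whose class lies in $\PP$.
\end{Lem}

\begin{Pf}
If $\Sigma$ is non-empty then $[\Sigma]=\lambda K$ rationally, with $\lambda>0$. Each component satisfies $\Sigma_j^2=\lambda K\cdot\Sigma_j$. Were this negative, the adjunction formula would make $\Sigma_j$ an exceptional sphere. So the $\Sigma_j^2$ are non-negative, and their sum is zero. Hence $\Sigma_j^2=K\cdot\Sigma_j=0$, and the claim follows from adjunction and the light cone lemma.
\end{Pf}

We quote two facts, valid for minimal manifolds with $b_+=1$ and $b_1=0$. They combine Taubes' theorem \cite{T} with the conjugation symmetry and the wall-crossing formula; see \cite[2.3, 2.7, 2.9, 3.3]{LL}.

\begin{itemize}
\item[(T)] $\Gr(0)=1$, and $\Gr(B)=0$ if $B^2<K\cdot B$. If $\Gr(B)\neq0$ then, for generic compatible $J$, the class $B$ is carried by a disjoint union of embedded $J$-holomorphic curves of non-negative square. Multiplicities greater than one occur only on tori of square zero. Taking parallel copies, $B$ is represented.
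\item[(W)] There is a sign $\varepsilon$, depending only on $(X,\omega)$, such that $\Gr(B)+\Gr(K-B)=\varepsilon$ whenever $B^2=K\cdot B$. If $B^2>K\cdot B$ then $\Gr(B)\pm\Gr(K-B)=\pm1$.
\end{itemize}

The sign $\varepsilon$ compares two homology orientations, and we do not need to know it in advance.

{\sc Proof of (\ref{positive}):} We claim first that if $B\in\RS$, $B'\in\PP$ and $\Gr(B')\neq0$, then $B+B'\in\RS$. Represent $B$ by $\Sigma$, choose a compatible $J$ making $\Sigma$ holomorphic, and choose generic $J_n\to J$. By (T) there are $J_n$-holomorphic curves $C_n$ in the class $B'$. By (\ref{components}), both $\Sigma$ and the $C_n$ consist of tori of square zero with classes in $\PP$. By (\ref{displace}) some $C_n$ is disjoint from a parallel copy of $\Sigma$. Replacing the multiple components of $C_n$ by parallel copies and taking the union proves the claim.

Now suppose $K\notin\RS$. Then $\Gr(K)=0$, so $\varepsilon=1$, and $\Gr(B)+\Gr(K-B)=1$ for all $B\in\PP$. If $B\in\RS$, the claim forces $\Gr(K-B)=0$, so $\Gr(B)=1$. If $B\in\PP\setminus\RS$ then $\Gr(B)=0$ by (T). This is the second assertion. With (W) it shows that exactly one of $B$ and $K-B$ lies in $\RS$, and with the claim it shows that $\RS$ is closed under addition. \quad$\blacksquare$

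\section{Braided tori in the rational elliptic surface}

Fix $m_1,m_2,m_3$ as in (\ref{main}), and put
$$\Phi=\langle x_1,x_2,x_3\mid x_1x_2x_3\rangle,\qquad \Delta=\Phi/\langle\!\langle x_1^{m_1},x_2^{m_2},x_3^{m_3}\rangle\!\rangle.$$
The group $\Phi$ is free of rank two, and $\Delta$ is perfect since the $m_i$ are pairwise coprime. We write $[a,b]=aba^{-1}b^{-1}$. Commuting elements $a,b$ of a group $G$ define a map from the torus to $BG$, and hence a class $a\wedge b\in H_2(G;\zz)$. This is bilinear, alternating, and invariant under simultaneous conjugation. The following is proved in the Appendix.

\begin{Prop}\label{group}
There are elements $h_1,\ldots,h_4\in\Phi$ with the following properties, where $y_i=h_ix_ih_i^{-1}$ and
$$G=\Phi/\langle\!\langle [x_1,y_1],[x_2,y_2],[x_3,y_3],h_4\rangle\!\rangle.$$
\begin{enumerate}
\item In $\Delta$ we have $h_1=h_2=h_3=1$ and $h_4=[x_1,x_2]$.
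\item There are homomorphisms $\theta_1,\theta_2,\theta_3:H_2(G;\zz)\to\zz$ with $\theta_i(x_j\wedge y_j)=\delta_{ij}$.
\item For any commuting $a,b\in G$, at most one of the numbers $\theta_i(a\wedge b)$ is non-zero.
\end{enumerate}
\end{Prop}

Let $\iota(z)=-z$ on $\sss^2=\cc\cup\{\infty\}$. Choose $p_1,p_2,p_3$ in the upper half-plane and put $p_i'=-p_i$. Let $\sss^2_*$ be the complement of these six points, and $\pi=\pi_1(\sss^2_*,0)$. Join $0$ to points close to the $p_i$ by arcs $\delta_i$ in the upper half-plane, disjoint except at $0$, and let $\xi_i\in\pi$ be the corresponding meridians. Order them so that $\xi_1\xi_2\xi_3$ is the real circle. Put $\delta_i'=\iota\delta_i$ and $\xi_i'=\iota\xi_i$. There is a surjection $q:\pi\to\Phi$ with $q(\xi_i)=q(\xi_i')=x_i$. Write $\rho$ and $\rho_\Delta$ for its composites with the maps to $G$ and $\Delta$.

Let $f$ be a diffeomorphism of $\sss^2$ which is the identity near $0$, near $\infty$, and on discs about the six points containing the ends of the arcs. Then $f(\delta_i)\simeq\ell_i\delta_i$ and $f(\delta_i')\simeq\ell_i'\delta_i'$ for some $\ell_i,\ell_i'\in\pi$, and $f_*\xi_i=\ell_i\xi_i\ell_i^{-1}$.

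\begin{Defn}
The map $f$ is \emph{admissible} if $\rho f_*=\rho$. In this case $\lambda_i=\rho(\ell_i)$ and $\lambda_i'=\rho(\ell_i')$ commute with $x_i$, and we set
$$w_i(f)=x_i\wedge\lambda_i-x_i\wedge\lambda_i'\in H_2(G;\zz).$$
\end{Defn}

For admissible maps $\lambda_i(fg)=\lambda_i(g)\lambda_i(f)$, and similarly for $\lambda_i'$. Thus $w_i$ is additive. A twist about a puncture alters $\lambda_i$ or $\lambda_i'$ only by a power of $x_i$, so $w_i(f)$ depends only on the isotopy class of $f$ relative to the eight marked points.

\begin{Lem}\label{braid}
There is an admissible $\beta$, a product of Dehn twists about curves bounding discs in $\cc^*$, such that $\theta_j(w_i(\beta))=\pm2\delta_{ij}$ and
$$\rho_\Delta\beta_*(\xi_i)=[x_1,x_2]\,x_i\,[x_1,x_2]^{-1},\qquad\rho_\Delta\beta_*(\xi_i')=x_i.$$
\end{Lem}

\begin{Pf}
A product of twists in the upper half-plane preserves $\langle\xi_1,\xi_2,\xi_3\rangle$ and the element $\xi_1\xi_2\xi_3$, so it induces an automorphism of $\Phi$. The twist about the standard curve enclosing $p_1,p_2$ conjugates $\xi_1$ and $\xi_2$ by $(\xi_1\xi_2)^{\pm1}$ and fixes $\xi_3$. On $\Phi$ it is conjugation by $x_3^{\mp1}$. The curve enclosing $p_2,p_3$ likewise gives conjugation by $x_1^{\mp1}$. Hence for each $h\in\Phi$ some product $P_h$ of these twists induces conjugation by $h$. The centraliser of $x_i$ in $\Phi$ is $\langle x_i\rangle$, so $P_h$ has $q(\ell_i)\in h\langle x_i\rangle$, while $\ell_i'=1$. Since $h_4=1$ in $G$, the map $P_{h_4}$ is admissible and all its $w_i$ vanish.

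Join $p_i$ to $p_i'$ by the arc $\delta_i^{-1}\delta_i'$, pushed off $0$, and let $\gamma_i$ be its image under $P_{h_i^{-1}}$. Then $q(\delta_i\gamma_i\delta_i'^{-1})\in\langle x_i\rangle h_i$. Let $D_i\subset\cc^*$ be a thin disc about $\gamma_i$, and $\tau_i$ the twist about $\partial D_i$.

Regard $\rho$ as a flat $G$-bundle on $\sss^2_*$. In the trivialisation at the end of $\delta_i$, its holonomy group over $D_i\cap\sss^2_*$ is the abelian group generated by $x_i$ and $y_i$, and $\partial D_i$ has holonomy $x_iy_i$. The twist inserts a copy of $\partial D_i$ into a path each time the path enters $D_i$, and the inverse loop each time it leaves. As the holonomy group over $D_i$ is abelian, each entry cancels against the following exit. So $\tau_i$ is admissible, and $\lambda_j=\lambda_j'=1$ for $j\neq i$. Each of $\delta_i$ and $\delta_i'$ has one uncancelled entry, which gives
$$\lambda_i=(x_iy_i)^{\pm1},\qquad\lambda_i'=(h_i^{-1}x_iy_ih_i)^{\pm1}=(h_i^{-1}x_ih_i\cdot x_i)^{\pm1},$$
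with the same sign in both. Conjugation by $h_i$ shows that $x_i\wedge h_i^{-1}x_ih_i=y_i\wedge x_i$. Therefore $w_i(\tau_i)=\pm2\,x_i\wedge y_i$, and $w_j(\tau_i)=0$ for $j\neq i$.

In $\Delta$ we have $y_i=x_i$, so the same argument gives $\rho_\Delta(\tau_i)_*=\rho_\Delta$. Now $\beta=\tau_1\tau_2\tau_3P_{h_4}$ has the stated properties.
\end{Pf}

Undoing each twist inside its disc gives an isotopy from the identity to $\beta^{-1}$. It moves the six points along a pure braid whose strands are contractible loops in $\cc^*$. Fix an $\iota$-invariant area form $\sigma$ on $\sss^2$ which is Euclidean on a large disc containing this motion, and Euclidean in $1/z$ near $\infty$. The braid can be generated by a Hamiltonian $H_t$, $0\leq t\leq\frac12$, which has compact support in $\cc^*$, vanishes unless $\frac18<t<\frac38$, and is affine near each moving point. Its flow $\psi_t$ translates a small disc about each of the six points. After an isotopy of $\beta$ relative to the marked points, we may suppose $\psi_{1/2}=\beta^{-1}$.

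Extend $H$ to $t\in\rr/\zz$ by $H_{-t}(-z)=-H_t(z)$, so that $\psi_{-t}=\iota\psi_t\iota$. For $|t|\leq\frac12$ put $p_i(t)=\psi_t(p_i)$. These are contractible loops in $\cc^*$, and for each $t$ the six points $p_i(t)$ and $-p_i(-t)=\psi_t(p_i')$ are distinct.

Consider $\sss^2\times T^2$, with co-ordinates $(z,t,s)$ and $t,s\in\rr/\zz$, and the involution
$$\hat\iota(z,t,s)=(-z,-t,-s).$$
Resolving the eight nodes of the quotient gives a rational elliptic surface $Y$, fibred by $z^2$, with $b_+=1$, Euler characteristic $12$ and signature $-8$. The class $F$ of a regular fibre is primitive. There are two singular fibres, at $z=0$ and $z=\infty$. Each has the form $2E_0+E_1+\cdots+E_4$, where the $E_a$ are $(-2)$-spheres and $E_1,\ldots,E_4$ are disjoint, each meeting $E_0$ once.

The tori $\{z=p_i(t)\}$ descend to disjoint embedded tori $T_i\subset Y$, each homologous to $F$. Let $Z=Y\setminus\bigcup T_i$. Near $T_i$ write $z-p_i(t)=re^{2\pi i\phi}$. There are two \emph{rim tori}: $R_i$, on which $r$ and $s$ are constant, and $R_i'$, on which $r$ and $t$ are constant. We also write $F$ for the class in $Z$ of a regular fibre near $z=0$.

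\begin{Lem}\label{pione}
We have $\pi_1(Z)=\Phi/\langle\!\langle q\beta_*(\ker q)\rangle\!\rangle$, and the circle $c$ in the $s$-direction is null-homotopic. The map $\Phi\to G$ factors through $\pi_1(Z)$. The induced map $H_2(Z)\to H_2(G)$ kills $F$ and the $R_i'$, and takes $R_i$ to $\pm w_i(\beta)$.
\end{Lem}

\begin{Pf}
The part of $Z$ with $|t|\leq\frac18$ is the resolution of $(\sss^2_*\times[-\frac18,\frac18]\times S^1)/\hat\iota$. Resolving nodes does not affect the fundamental group. By Armstrong's theorem \cite{A}, that group is the quotient of $(\pi\times\langle c\rangle)\rtimes\langle\hat\iota\rangle$ by the elements with fixed points on the universal cover. These are the conjugates of $\hat\iota$, $c\hat\iota$, $\xi\hat\iota$ and $c\xi\hat\iota$, where $\xi=\xi_1\xi_2\xi_3$. Killing them imposes $c=1$, $\xi=1$ and $\xi_i'=\xi_i$. So the group is $\Phi$, and $\pi$ maps to it by $q$. The same holds for the part with $|t-\frac12|\leq\frac18$.

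The flow identifies the rest of $Z$ with the product of $\sss^2_*\times S^1$ and an interval. It carries a loop $\gamma$ at $t=\frac38$ back to $\beta(\gamma)$ at $t=\frac18$. Van Kampen's theorem now gives the presentation. Since $\rho\beta_*=\rho$, we obtain a homomorphism to $G$, which is the standard map $\Phi\to G$ on both end pieces.

The tori $F$ and $R_i'$ have $c$ as a factor, so they map to zero. The torus $R_i$ is spanned by the meridian $x_i$ and a loop following $p_i(t)$. To compute the latter, connect it to the base point by $\delta_i$ at $t=0$ and at $t=\frac12$. The track of the base point lies in the simply connected fibre $z=0$ and contributes nothing. The half $0\leq t\leq\frac12$ then gives $\lambda_i^{-1}$. The other half is identified by $\hat\iota$ with the strand through $p_i'$, run backwards, and gives $\lambda_i'$. So $R_i$ maps to $\pm x_i\wedge(\lambda_i^{-1}\lambda_i')=\mp w_i(\beta)$.
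\end{Pf}

\begin{Prop}\label{toral}
Every $B\in H_2(Z;\zz)$ with $B^2=0$ has the form
$$B=nF+\sum_i(n_iR_i+n_i'R_i')$$
with integer coefficients. If $B$ is the class of a torus in $Z$, then at most one of $n_1,n_2,n_3$ is non-zero.
\end{Prop}

\begin{Pf}
The image of $B$ in $Y$ has square zero and is orthogonal to $[T_1]=F$. By the light cone lemma and the primitivity of $F$, it is an integer multiple of $F$. The kernel of $H_2(Z)\to H_2(Y)$ is the image of $H_3(Y,Z)\cong\bigoplus H_1(T_i)$, which is generated by the rim tori. This proves the first statement. By (\ref{braid}) and (\ref{pione}), $\theta_i$ takes the value $\pm2n_i$ on the image of $B$ in $H_2(G)$. For a torus this image has the form $a\wedge b$, and (\ref{group}) applies.
\end{Pf}

\section{The symplectic structure}

On $\sss^2\times T^2$, let $\FF$ be the plane field spanned by $\partial_s$ and by the sum of $\partial_t$ and the Hamiltonian vector field of $H_t$. Let $\eta$ be the closed two-form with kernel $\FF$ which restricts to $\sigma$ on each sphere. Locally it is the pull-back of $\sigma$ by $(z,t,s)\mapsto\psi_t^{-1}(z)$, and it is $\hat\iota$-invariant. Away from the six tori lying over the $T_i$, define
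$$\alpha=ds+\sum_i\frac{1}{2\pi m_i}\,d\arg\frac{z-p_i(t)}{z+p_i(-t)}.$$
This form is closed, and $\hat\iota^*\alpha=-\alpha$. Near $z=0$ and $z=\infty$ it equals $ds+dg+k\,dt$, for a constant $k$ and a function $g(z,t)$ which is odd under $\hat\iota$. Subtracting the differential of $g$ times a cut-off function of $|z|$, we may suppose $g=0$ there. Put
$$\omega=\eta+dt\wedge\alpha.$$
Then $\omega$ is closed and $\hat\iota$-invariant, and $\omega^2=2\,\sigma\wedge dt\wedge ds>0$. Near $z=0$ and $z=\infty$ it is a flat K\"ahler form in the co-ordinates $z^{\pm1}$ and $t+is$. As usual, we may alter it in arbitrarily small neighbourhoods of the nodes to a K\"ahler form on the resolution. This makes $Z$ symplectic.

Near $T_i$ the form $\eta$ is the Euclidean area form in the variable $re^{2\pi i\phi}$. Also $\alpha=d(s+g_i+\phi/m_i)+k_i\,dt$, with $k_i$ constant and $g_i(z,t)$ smooth across $T_i$. Introduce
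$$\zeta=\sqrt{m_i}\;r\,e^{2\pi i\phi/m_i},\qquad\tilde s=s+g_i+\phi/m_i.$$
These co-ordinates identify a punctured neighbourhood of $T_i$ with the complement of $\{\zeta=0\}$ in $(D^2\times T^2)/\zz_{m_i}$. Here the generator acts freely, by
$$(\zeta,t,\tilde s)\mapsto(e^{2\pi i/m_i}\zeta,\;t,\;\tilde s+1/m_i).$$
The form $\eta$ becomes the Euclidean area form in $\zeta$, and $dt\wedge\alpha=dt\wedge d\tilde s$. So we can add the torus $F_i=\{\zeta=0\}$, and $\omega$, $\eta$, $\alpha$ and $\FF$ all extend over it. This is a logarithmic transform of order $m_i$. We obtain a closed symplectic manifold
$$X=Z\cup F_1\cup F_2\cup F_3.$$
The meridian of $F_i$ is $x_i^{m_i}c^{-1}$. Direct integration gives
\refstepcounter{Item}\label{areas}
$$\omega(F)=1,\qquad\omega(F_i)=\frac1{m_i},\qquad\omega(R_i)=\pm\frac1{m_i},\qquad\omega(R_i')=0.\eqno(\theItem)$$

\begin{Prop}\label{topology}
The manifold $X$ is minimal and homeomorphic to $\cc\pp^2\sharp9\overline{\cc\pp}{}^2$. There is a primitive class $A$ with $F=MA$, $[F_i]=(M/m_i)A$ and $K=\kappa A$.
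\end{Prop}

\begin{Pf}
By (\ref{pione}), $\pi_1(X)$ is a quotient of $\Delta$ in which $\rho_\Delta\beta_*(\xi_i)=\rho_\Delta\beta_*(\xi_i')$. By (\ref{braid}) this makes $[x_1,x_2]$ central. So $\pi_1(X)$ is both nilpotent and perfect, hence trivial. Regluing copies of $D^2\times T^2$ preserves the Euler characteristic and the signature, so $b_+=1$, $b_-=9$ and $K^2=0$. The intersection form is odd by Rokhlin's theorem, and Freedman's theorem gives the homeomorphism type.

By the light cone lemma and (\ref{areas}), $[F_i]=F/m_i$. The numbers $M/m_i$ have no common factor, so $A=F/M$ is integral. Any integral class proportional to $F$ is orthogonal to the $F_i$, and so comes from $H_2(Z)$. By (\ref{toral}) and (\ref{areas}) its area lies in $\frac1M\zz$. Thus $A$ is primitive.

Adjunction gives $K\cdot F=0$, so $K$ too is proportional to $F$. To find the constant, take a level $\{t=t_0\}$ with $0<t_0<\frac18$ which avoids the neighbourhoods of the nodes. It is a Seifert fibred three-manifold over $\sss^2$, on which $\alpha$ is closed and nowhere zero, with periods in $\frac1M\zz$. A fibre $V$ of the resulting map to $\rr/\frac1M\zz$ is a symplectic surface of square zero. It covers $\sss^2$ with degree $M$, with $M/m_i$ points over each of $p_i$ and $p_i'$ and no other branching. Hence
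$$K\cdot V=-\chi(V)=4M-2\sum M/m_i=2\kappa.$$
A regular fibre meets the level in two circles, over $z$ and $-z$, so $F\cdot V=2M$. Therefore $K=\kappa A$. Finally $\kappa\geq29$, so no class has intersection $-1$ with $K$, and $X$ is minimal.
\end{Pf}

Away from the neighbourhoods of the nodes, the $\omega$-orthogonal complement of $\FF$ is $\ker dt\cap\ker\alpha$. Choose a compatible almost-complex structure $J_0$ which preserves both plane fields there. We take it to be the complex structure of $Y$ near the singular fibres, and the one with holomorphic co-ordinates $(\zeta,t+i\tilde s)$ near the $F_i$.

\begin{Lem}\label{start}
The only connected $J_0$-holomorphic cycle in the class $[F_i]$ is $F_i$, with multiplicity one. It is Fredholm regular.
\end{Lem}

\begin{Pf}
Let $f(|z|)$ equal $|z|^2$ near $0$ and $|z|^{-2}$ near $\infty$. Choose it to be positive elsewhere, and equal to $1$ outside small discs about these two points. Near the singular fibres $f\eta$ is the pull-back of an area form by the holomorphic map $z^{\pm2}$, so $f\eta$ defines a smooth closed form on $X$. It is non-negative on complex lines. Off the singular fibres, it vanishes only on the lines of $\FF$. Its integral over $F_i$ is zero. Hence every component of a holomorphic cycle in the class $[F_i]$ is a compact leaf of $\FF$ or lies in a singular fibre. These sets are pairwise disjoint, so a connected cycle is supported in just one of them.

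A compact leaf other than the $F_j$ is the image of the product of the $s$-circle with a closed orbit of the flow, away from $z=0,\infty$. This product is not $\hat\iota$-invariant: otherwise the involution would reverse the orbit, and so fix a point on it. The area of the leaf is therefore the period of the orbit, which is at least $1$. This exceeds $\omega(F_i)$.

A cycle $\sum k_aE_a$ in a singular fibre, in the class $[F_i]$, is orthogonal to $E_1,\ldots,E_4$. So $k_0=2k_a$ for $a\geq1$, and the cycle is a multiple of the whole fibre. Again its area is at least $1$.

There remains $kF_j$. Here $m_j=km_i$, which forces $j=i$ and $k=1$. Finally, $J_0$ is integrable near $F_i$, and the normal bundle is flat and unitary with non-trivial holonomy. Its $H^0$ and $H^1$ vanish, so $F_i$ is regular.
\end{Pf}

\section{Deforming the multiple fibres}

\begin{Defn}
A \emph{standard link} in $X$ is the image of $F_1\cup F_2\cup F_3$ under a diffeomorphism isotopic to the identity.
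\end{Defn}

\begin{Lem}\label{avoid}
If a torus $T\subset X$ of square zero is disjoint from a standard link, then $[T]$ is an integer multiple of one of the $[F_i]$.
\end{Lem}

\begin{Pf}
After an isotopy, $T\subset Z$. By (\ref{toral}) and (\ref{areas}), $\omega(T)\in\frac1{m_i}\zz$ for some $i$. The light cone lemma shows that $[T]$ is proportional to $[F_i]$, and the constant is $m_i\,\omega(T)$.
\end{Pf}

\begin{Prop}\label{persist}
Let $\omega_\mu$, $0\leq\mu\leq1$, be a path of symplectic forms with $\omega_0=\omega$, and let $J_1$ be any almost-complex structure tamed by $\omega_1$. Then $J_1$ is a smooth limit of structures for which some standard link is holomorphic.
\end{Prop}

\begin{Pf}
Join $J_0$ to $J_1$ by a path $J_\mu$, tamed by $\omega_\mu$ and generic for $0<\mu<1$. We use the standard transversality theorem for simple curves in one-parameter families \cite{MS,W}, in two ways.

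First, for $0<\mu<1$ a simple $J_\mu$-holomorphic curve $C$ of genus $g$ has index $2(g-1)-2K\cdot C\geq-1$. Thus $K\cdot C\leq g-1$.

Second, let $\MM$ be the space of tuples $(\mu,C_1,C_2,C_3)$ with $0\leq\mu<1$, where $C_i$ is an embedded $J_\mu$-holomorphic torus in the class $[F_i]$. The three tori are distinct, hence disjoint by positivity of intersections, and each has index zero. So $\MM$ is a one-manifold. By (\ref{start}) it has exactly one boundary point, namely $(0,F_1,F_2,F_3)$. Let $\MM_0$ be the component containing this point. By isotopy extension, every point of $\MM_0$ gives a standard link.

We claim that $\mu:\MM_0\to[0,1)$ is proper. Take a sequence in $\MM_0$ with $\mu_n\to\mu<1$. After passing to a subsequence, the $i$-th tori converge to a $J_\mu$-holomorphic stable map of genus one. If $\mu=0$, its image is $F_i$ with multiplicity one, by (\ref{start}).

Suppose $\mu>0$. Each non-constant component covers a simple curve $C$ of genus at most one. Such a curve has $K\cdot C\leq0$, with strict inequality if it is rational. As $K\cdot F_i=0$, no rational curves occur. So there is a single non-constant component, which covers a simple curve $C$ of genus one with some degree $k$. From $k[C]=[F_i]$ we get $C^2=K\cdot C=0$, and $C$ is embedded by the adjunction formula.

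Now apply (\ref{displace}) to $C$ and our sequence of links. A parallel copy of $C$ is disjoint from a standard link, so by (\ref{avoid}) we have $[C]=l[F_j]$ for some $j$ and some integer $l$. Then $m_j=klm_i$. Coprimality forces $j=i$ and $k=l=1$.

In both cases, then, the limit has a component which maps with degree one onto an embedded torus. Any other components would form trees of constant spheres, which stability excludes. So the convergence is smooth and the limit lies in $\MM_0$, proving the claim.

A connected one-manifold with exactly one boundary point is not compact. By properness, $\mu$ takes values on $\MM_0$ arbitrarily close to $1$.
\end{Pf}

{\sc Proof of (\ref{main}):} The topological statements are in (\ref{topology}). Let $\omega_\mu$ be any path of symplectic forms starting at $\omega$. By the light cone lemma $\omega_\mu(A)$ never vanishes, so $\omega_1(A)>0$. The canonical class is still $\kappa A$, so $(X,\omega_1)$ is minimal and (\ref{components}) applies to it.

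By (\ref{persist}) some standard link is $\omega_1$-symplectic. Parallel copies of its components represent all the classes $\sum a_i[F_i]$ with $a_i\geq0$.

Conversely, let $\Sigma$ be an $\omega_1$-symplectic surface in the class $nA$. By (\ref{components}), its components are tori of square zero, with classes proportional to $A$. Choose $J_1$ making $\Sigma$ holomorphic. By (\ref{persist}) and (\ref{displace}), a parallel copy of $\Sigma$ is disjoint from a standard link. By (\ref{avoid}), each component is then homologous to a multiple of some $F_i$, and the multiple is positive because the area is. Hence $n=\sum a_iM/m_i$ with $a_i\geq0$.

If $\kappa$ had this form we would have $\sum(a_i+1)/m_i=2$. By coprimality each $m_i$ would divide $a_i+1$, making the sum at least $3$. So $K$ is not represented. \quad$\blacksquare$

We finish with the manifolds promised in (\ref{twins}).

\begin{Example}
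Let $X'$ be obtained from the rational elliptic surface by knot surgery along a fibre, using a fibred knot of genus $g$. Normalise its Alexander polynomial $P(t)$ to have constant term $1$. By Fintushel and Stern \cite{FS1}, $X'$ is symplectic and homeomorphic to $\cc\pp^2\sharp9\overline{\cc\pp}{}^2$. It contains a symplectic torus $T$ of square zero, in a primitive class, with $K_{X'}=(2g-1)[T]$. So $K_{X'}$ is represented by parallel tori when $g\geq1$. When $X'$ is minimal, their surgery formula and Taubes' theorem give
$$\sum_n\Gr(n[T])\,t^n=P(t)/(1-t).$$

Take the cable of the $(m_2,m_3)$-torus knot which winds $m_1$ times along it and $m_2m_3$ times around it. This knot is fibred, and the cabling formula gives
$$\frac{P(t)}{1-t}=\frac{(1-t^M)^2}{\prod_i(1-t^{M/m_i})}=\frac1{1-t^M}\prod_i\ \sum_{a=0}^{m_i-1}t^{aM/m_i}.$$
Comparing degrees, $2g-1=\kappa$; in particular $X'$ is minimal. The right side is the sum of $t^n$ over the monoid generated by the $M/m_i$. By (\ref{positive}) and (\ref{main}), this is also $\sum\Gr(nA)\,t^n$ for $X$.

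On either manifold, the invariants of classes $B\notin\PP$ are determined up to sign by the intersection form and $K$. Indeed $\Gr(B)=0$ unless $B^2\geq K\cdot B$, in which case $K\cdot B\neq0$ by the light cone lemma. One of $B$ and $K-B$ then pairs negatively with $K$. By (T) its invariant vanishes, since classes of positive area and non-negative square pair non-negatively with $K$. By (W) the other has invariant $\pm1$.

It remains to match $A$ with $[T]$. The class $\kappa A$ is characteristic in an odd lattice, so $\kappa$ is odd and $A$ is characteristic. Choose $B$ with $A\cdot B=1$. Then $B^2$ is odd, and by adding a multiple of $A$ we may arrange $B^2=1$. The orthogonal complement of $A$ and $B$ is even, unimodular and negative definite of rank eight, so it is $-E_8$. The same applies to $[T]$. Hence some isometry takes $A$ to $[T]$, and Freedman's theorem realises it by a homeomorphism. The two manifolds are not deformation equivalent, by the last sentence of (\ref{main}). This proves (\ref{twins}).
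\end{Example}

\section{Appendix}

Here we prove (\ref{group}). We use three classical facts about a finite presentation $Q=\Phi/N$ which satisfies the small cancellation condition $C'(1/6)$, and in which no relator is a proper power. The group $Q$ is torsion-free. It is word-hyperbolic, so its abelian subgroups are cyclic. The presentation is aspherical, so $N/[N,N]$, with the action by conjugation, is a free $\zz[Q]$-module on the relators. See \cite{Ly}, \cite[Chapter V]{LS} and \cite{G2}.

\subsection{The elements $h_j$}

For large $\nu$, choose $28$ distinct integers $e_{jk}\in[\nu,2\nu]$, with $1\leq j\leq4$ and $1\leq k\leq7$. Take them all divisible by $M$, except that $e_{41}\equiv1\pmod M$. Put
$$h_j=\prod_{k=1}^7\,[x_1^{e_{jk}},x_2^{e_{jk}}].$$
The first assertion of (\ref{group}) is then clear.

These words are cyclically reduced in the basis $x_1,x_2$, have length at least $28\nu$, and are not proper powers. A given syllable $x_i^{\pm e_{jk}}$ occurs exactly twice in the cyclic words $h_l^{\pm1}$, once in $h_j$ and once in $h_j^{-1}$. The two occurrences are distinguished by the signs of the neighbouring letters. So a piece cannot contain a whole syllable together with both its neighbouring letters, and has length at most $4\nu<28\nu/6$.

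Thus the quoted facts apply to $Q=\Phi/N$, where $N=\langle\!\langle h_1,\ldots,h_4\rangle\!\rangle$. The relators are products of commutators, so $H_1(Q;\zz)=\zz^2$. The classes of $x_1,x_2,x_3$ in this group are pairwise linearly independent, and in particular each $x_i$ has infinite order in $Q$.

\subsection{The homomorphisms $\theta_i$}

For $i=1,2,3$, let $\partial_i:N\to\zz[Q]$ be the co-ordinate of $h_i$ in $N/[N,N]$. It is a homomorphism, with $\partial_i(gwg^{-1})=g\,\partial_i(w)$ and $\partial_i(h_j)=\delta_{ij}$. Hence
$$\partial_i[g,w]=(g-1)\,\partial_i(w)\qquad(g\in\Phi,\ w\in N).$$
Since $y_j=[h_j,x_j]x_j$, we have $[x_j,y_j]=[x_j,[h_j,x_j]]$, and so
$$\partial_i[x_j,y_j]=-\delta_{ij}(x_i-1)^2.$$

Let $N'\subset N$ be the kernel of $\Phi\to G$. It is normally generated by the $[x_j,y_j]$ and $h_4$. So for each $w\in N'$,
$$\partial_i(w)=-c_i(w)\,(x_i-1)^2$$
for some $c_i(w)\in\zz[Q]$, which is unique because $x_i$ has infinite order. Let $\theta_i(w)$ be the sum of the coefficients of $c_i(w)$. This defines a conjugation-invariant homomorphism $N'\to\zz$. It therefore induces a homomorphism on
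$$H_2(G;\zz)=(N'\cap[\Phi,\Phi])/[\Phi,N'].$$
In this formula of Hopf, $a\wedge b$ is the class of the commutator of any lifts of $a$ and $b$. Thus $\theta_i(x_j\wedge y_j)=\delta_{ij}$, which is the second assertion.

\subsection{Commuting pairs}

Let $a,b\in G$ commute. Their images in $Q$ generate a cyclic group. Changing the pair by an element of $SL_2(\zz)$ does not affect $a\wedge b$, so we may suppose that $b$ is trivial in $Q$. Choose lifts $\tilde a\in\Phi$ and $\tilde b\in N$. Write $\bar a$ for the image of $a$ in $Q$, and $c_i=c_i([\tilde a,\tilde b])$. Then
$$(\bar a-1)\,\partial_i(\tilde b)=-c_i\,(x_i-1)^2\qquad\text{in }\zz[Q].$$
If $\bar a=1$, all the $c_i$ vanish. Suppose $\bar a\neq1$, and let $\zz^2$ act on the set $Q$ by $(k,l)\cdot g=\bar a^{k}gx_i^{l}$.

If this action is free, then $\zz[Q]$ is a free module over $\zz[u^{\pm1},v^{\pm1}]$. Here $u$ is left multiplication by $\bar a$, and $v$ is right multiplication by $x_i$. Our equation reads $(u-1)\,\partial_i(\tilde b)=-(v-1)^2c_i$. The element $u-1$ is prime and does not divide $v-1$, so it divides $c_i$. Hence $\theta_i(a\wedge b)=0$.

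If the action is not free, then $\bar a^{k}$ is conjugate to $x_i^{-l}$ for some $(k,l)\neq(0,0)$. Since $Q$ is torsion-free, both $k$ and $l$ are non-zero. So the class of $\bar a$ in $H_1(Q;\qq)$ is a non-zero multiple of the class of $x_i$. This can happen for at most one $i$, which proves the third assertion.

\end{document}
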